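\documentclass{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Isolated singularities and plane sections]{Isolated singularities of prescribed curvature in space forms and their plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35J96, 53C42}
\keywords{Isolated singularities, prescribed curvature, convex surfaces, support function, Monge-Amp\`ere equation.}

\begin{abstract}
G\'alvez, Jim\'enez and Mira showed that the embedded isolated singularities of prescribed analytic positive extrinsic curvature in a $3$-dimensional space form correspond bijectively to the regular, analytic, strictly convex Jordan curves of $\Sp^2$. We give a short proof of this theorem. We cut the surface by parallel planes and describe the sections by their support functions. The singularity then becomes a zero Dirichlet condition for one uniformly elliptic equation on a cylinder, and the classification follows from classical boundary regularity, the Hopf lemma and the Cauchy-Kovalevskaya theorem.
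\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with surfaces of positive extrinsic curvature in a space form $\M^3=\R^3$, $\Sp^3$ or $\mathbb{H}^3$ that are embedded around a non-removable isolated singularity. Our objective is a short, self-contained proof of their classification, which is the main result of G\'alvez, Jim\'enez and Mira in \cite{GJM}. The terminology is recalled in Section \ref{sec:convex}.

\begin{theorem}[{\cite[Theorem 5]{GJM}}]\label{main}
Let $\cK$ be a positive real analytic function on a neighborhood of $p_0\in\M^3$. Denote by $\cA_1$ the set of germs at $p_0$ of canonically oriented surfaces with an embedded isolated singularity at $p_0$ and extrinsic curvature $\cK$. Denote by $\cA_2$ the set of regular analytic Jordan curves with nowhere vanishing geodesic curvature in the unit sphere $\Sp^2\subset T_{p_0}\M^3$. Then taking the limit unit normal at $p_0$ defines a bijection $\cA_1\to\cA_2$.
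\end{theorem}

The theorem was first obtained for flat surfaces in $\mathbb{H}^3$ \cite{GaMi}, for constant curvature in $\R^3$ \cite{GHM}, and for analytic curvature in $\R^3$ \cite{GJM2}. The proofs in \cite{GJM2,GJM} use conformal parameters for the second fundamental form. One has to determine the conformal type of the puncture, and to prove boundary regularity for an elliptic system with five unknowns and mixed boundary conditions. Two studies of nodal curves follow. The first shows that the limit normal is a regular curve, and the second, based on the Gauss-Codazzi equations, shows that its curvature does not vanish. A different approach to the regularity of the tangent cone comes from the Monge-Amp\`ere obstacle problem \cite{Sav,HTW}. It works in every dimension, and rests on Pogorelov-type estimates, a blow-up analysis and weighted estimates for a singular equation.

Our proof needs none of these steps. Suppose that the planes $z=t>0$ cut a surface of $\R^3$ along convex curves that shrink to the singularity, and let $h(\theta,t)$ be their support functions. If $K$ is the Gaussian curvature, then
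\begin{equation}\label{intro}
h_{tt}+K\,(1+h_t^2)^2\,(h_{\theta\theta}+h)=0,\qquad h(\theta,0)=0 .
\end{equation}
By convexity, $h$ is $C^1$ up to $t=0$, so nothing degenerates in \eqref{intro}. The limit normal is the graph over the equator of $g=h_t(\cdot,0)$, and so it is automatically regular and embedded. It is strictly convex when $g+g''>0$, and this inequality is the Hopf lemma for the radius of curvature $h_{\theta\theta}+h$ of the sections.

In Section \ref{sec:convex} we show that the singularity is a vertex of a convex body, so that such planes exist. In Section \ref{sec:eq} we derive \eqref{intro}, and in Section \ref{sec:limit} we describe the limit normal. These three sections take place in $\R^3$, with $K$ allowed to depend on the point and on the normal. In Section \ref{sec:class} a projective chart brings the three space forms into this setting, and Theorem \ref{main} is proved. The results of \cite{GJM} on graphs in general warped products play no role in the classification and are not treated here.

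Several ingredients have earlier sources. The support function of level curves is a polar form of the classical partial Legendre transform, which is applied to the obstacle problem in \cite{HTW,JTX,HH}. An equation of the form \eqref{intro} is used by Choi, Choi and Kim \cite[Section 2.1]{CCK} to study translating surfaces at infinity. Lemma \ref{tietze} adapts Tietze's local-to-global convexity argument \cite{Tie} to one exceptional point (compare \cite{GK}), and replaces the appeal to \cite[Theorem 13]{GaMi} made in \cite{GJM}. The exclusion of a ridge in Lemma \ref{vertex} goes back to Alexandrov \cite{Ale}. The idea of obtaining existence and uniqueness from a Cauchy problem is taken from \cite{GaMi,GHM,GJM2}, and projective charts are used in \cite{GJM} to show that the surface is a graph. What we add is the observation that \eqref{intro} is a regular boundary value problem at the singularity, and that the whole classification can be read from it.

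\section{Convexity around an embedded isolated singularity}\label{sec:convex}

\begin{definition}
Let $D$ be a closed disk with center $q_0$. Let $\psi:D\to\M^3$ be continuous and injective, and a smooth immersion of positive extrinsic curvature on $D\setminus\{q_0\}$. The surface $\Sigma=\psi(D\setminus\{q_0\})$ has an \emph{embedded isolated singularity} at $p_0=\psi(q_0)$ if $\psi(D)$ is not a $C^1$ surface around $p_0$.

The \emph{canonical orientation} of $\Sigma$ is given by the unit normal $N$ for which the second fundamental form $II$ is positive definite. The \emph{limit unit normal} is the set of all limits of sequences $N(p_n)$ with $p_n\in\Sigma$ and $p_n\to p_0$.
\end{definition}

As in \cite[Definition 1]{GJM}, the failure of $C^1$ regularity refers to the surface and not to a particular parametrization. We identify two surfaces that agree near $p_0$, so $D$ may be shrunk at will.

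Until Section \ref{sec:class} we work in $\R^3$, with $p_0=0$. Points are written $X=(w,z)$ with $w=(x,y)$, and $e_3=(0,0,1)$.

\begin{lemma}\label{tietze}
Let $B$ be $\R^3$ or an open ball centered at $0$, and put $B^*=B\setminus\{0\}$. Let $S\subset B^*$ be a connected, smooth, embedded surface which is a closed subset of $B^*$. Assume that, for a unit normal field $N$, we have $II(v,v)>0$ whenever $v\in T_XS$ and $X$ are linearly independent. Then $N$ points into a component of $B^*\setminus S$ whose closure $C$ is convex and satisfies $\partial C\cap B^*=S$.
\end{lemma}

\begin{proof}
Since $B^*$ is simply connected, every loop has even intersection number with $S$. Hence $B^*\setminus S$ has two components, one on each side of $S$. Let $U$ be the one into which $N$ points, and $C=\overline U$. Then $\partial C\cap B^*=S$.

Fix $a\in U$ and let $\ell$ be the line through $0$ and $a$. Removing a line does not disconnect a domain of $\R^3$, so $U\setminus\ell$ is connected. The set
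$$V=\{b\in U\setminus \ell:\ [a,b]\subset U\}$$
is open and non-empty. Let $b\in U\setminus\ell$ be a limit of points of $V$. The line through $a$ and $b$ misses $0$, so $[a,b]\subset U\cup S$. Suppose that this segment meets $S$ at a point $X$, necessarily an interior point of the segment. As it stays on the side of $N$, the segment is tangent to $S$ at $X$, and $II(b-a,b-a)\leq0$. This is impossible, since $b-a$ and $X$ are independent. So $b\in V$.

Therefore $V=U\setminus\ell$, which is dense in $U$. As $a$ was arbitrary, $C$ is convex.
\end{proof}

\begin{lemma}\label{vertex}
Let $\Sigma\subset\R^3$ have an embedded isolated singularity at $0$ and bounded Gaussian curvature $K>0$. Then, around $0$, the set $\Sigma\cup\{0\}$ is the boundary of a convex body $C$ with inner normal $N$. Moreover, there are orthonormal coordinates and $\ep>0$ such that
\begin{equation}\label{adapted}
z\geq\ep|X|\qquad\text{for all }X\in C .
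\end{equation}
\end{lemma}

\begin{proof}
Take an open ball $B$ centered at $0$ that misses $\psi(\partial D)$, and let $D'$ be the component of $\psi^{-1}(B)$ containing $q_0$. Since $\psi$ is a homeomorphism onto a compact set, $S=\psi(D'\setminus\{q_0\})$ is closed in $B^*$ and agrees with $\Sigma$ near $0$. Lemma \ref{tietze} gives the body $C$.

Place an interior point of $C$ on the positive $z$-axis. Near $0$, the boundary of $C$ is then the graph of a Lipschitz convex function $f(w)$ with $f(0)=0$. Away from $w=0$ this function is smooth and, for some constant $\Lambda$,
$$D^2f>0,\qquad \det D^2f=K(1+|Df|^2)^2\leq\Lambda .$$
The subdifferential $\partial f(0)$ is a non-empty compact convex set. It is not a point, since otherwise $f$ would be a differentiable convex function, and hence $C^1$.

Suppose that $\partial f(0)$ is a segment. After subtracting a linear function from $f$ and rotating the $w$-plane, we have $f\geq\delta|y|$ for some $\delta>0$. Also $f>0$ for $w\neq0$, because $D^2f>0$ prevents $f$ from vanishing on a segment. For small $r>0$ put
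$$m=\min_{|w|=r}f>0,\qquad W=\{w:\ |w|<r,\ f(w)<m\}.$$
Then $f=m$ on $\partial W$, and $\overline W\subset[-r,r]\times[-m/\delta,m/\delta]$. For every $\xi$ in the rectangle
$$R=\Big(-\frac{m}{2r},\frac{m}{2r}\Big)\times\Big(-\frac\delta2,\frac\delta2\Big),$$
the function $f(w)-\ip{\xi}{w}$ is positive on $\partial W$ and vanishes at $0$, so it has a minimum in $W$. Thus $R\subset\partial f(0)\cup Df(W\setminus\{0\})$. A segment has no area, so
$$\frac{m\delta}{r}=|R|\leq\int_{W\setminus\{0\}}\det D^2f\leq\frac{4\Lambda rm}{\delta}.$$
This says that $\delta^2\leq4\Lambda r^2$, which is false for small $r$.

So $\partial f(0)$ has interior points. Each $\xi\in\partial f(0)$ gives an inner normal $(-\xi,1)$ of a support plane of $C$ at $0$. Hence the cone $\{v:\ip vX\geq0\text{ for all }X\in C\}$ also has interior points. Taking a unit interior vector as the new $e_3$ yields \eqref{adapted}.
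\end{proof}

Orthonormal coordinates in which \eqref{adapted} holds for some $\ep>0$ will be called \emph{adapted} to $\Sigma$.

\section{The equation of the plane sections: preliminaries}\label{sec:eq}

\noindent\textbf{Convention.} The following notation is fixed from here on.
\begin{itemize}
\item $\Phi(X,N)$ is a positive analytic function, defined for $X$ near $0$ and $N\in\Sp^2$.
\item $\cA_\Phi$ is the set of germs of canonically oriented surfaces in $\R^3$ with an embedded isolated singularity at $0$ and Gaussian curvature $K=\Phi(X,N)$.
\item $\theta\in\Sp^1=\R/2\pi\mathbb{Z}$, $e=e(\theta)=(\cos\theta,\sin\theta,0)$ and $e'=de/d\theta$.
\end{itemize}

To a smooth function $h(\theta,t)$ on $\Sp^1\times(0,T]$ we associate
\begin{equation}\label{YN}
Y=h\,e+h_\theta\,e'+t\,e_3,\qquad N=\frac{-e+h_t\,e_3}{\sqrt{1+h_t^2}},\qquad \rho=h_{\theta\theta}+h .
\end{equation}

\begin{lemma}\label{formula}
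Assume that $\rho>0$. Then $Y$ is an embedding with unit normal $N$. It has curvature $\Phi(Y,N)$ if and only if
\begin{equation}\label{pde}
h_{tt}+a\,(h_{\theta\theta}+h)=0,\qquad\text{where }\ a=(1+h_t^2)^2\,\Phi(Y,N).
\end{equation}
In that case $N$ gives the canonical orientation.
\end{lemma}

\begin{proof}
We have $Y_\theta=\rho e'$ and $Y_t=h_te+h_{\theta t}e'+e_3$. So $Y$ is an immersion with normal $N$, and $\det I=\rho^2(1+h_t^2)$. Each $Y(\cdot,t)$ is a closed curve in the plane $z=t$ with positive curvature and rotation index one, hence a convex Jordan curve. Thus $Y$ is an embedding. Finally,
$$II=-\ip{dY}{dN}=\frac{\rho\,d\theta^2-h_{tt}\,dt^2}{\sqrt{1+h_t^2}},\qquad K=\frac{-h_{tt}}{\rho\,(1+h_t^2)^2},$$
from which both assertions follow.
\end{proof}

Note that $a$ is a positive analytic function of $(\theta,t,h,h_\theta,h_t)$. It contains no second derivatives of $h$.

\begin{lemma}\label{C1}
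Let $\Sigma\in\cA_\Phi$, and take coordinates adapted to $\Sigma$. Then $\Sigma$ is parametrized near $0$ by the map $Y$ of a solution $h$ to \eqref{pde} on $\Sp^1\times(0,T]$ with $\rho>0$. This solution extends to a $C^1$ function on $\Sp^1\times[0,T]$ with $h(\theta,0)=0$.
\end{lemma}

\begin{proof}
Let $C$ be as in Lemma \ref{vertex}. By \eqref{adapted}, for small $T$ the set $C\cap\{z\leq T\}$ lies in the neighborhood of $0$ where $\partial C=\Sigma\cup\{0\}$. We may also assume that $C$ has an interior point above $z=T$. For $0<t\leq T$, the plane $z=t$ then meets the interior of $C$, so it is transverse to $\Sigma$. It cuts $\Sigma$ along a convex Jordan curve, whose curvature is positive because $II>0$.

Let $Y(\theta,t)$ be the point of this curve with outer normal $e(\theta)$. It depends smoothly on $(\theta,t)$ by the implicit function theorem. Put $h=\ip Ye$. Since $Y_\theta$ is a positive multiple of $e'$, we get $h_\theta=\ip{Y}{e'}$ and $\rho>0$. So $Y$ is given by \eqref{YN}, and Lemma \ref{formula} yields \eqref{pde}.

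By \eqref{adapted},
\begin{equation}\label{bound}
|h|\leq t/\ep,\qquad |h_\theta|\leq t/\ep .
\end{equation}
Thus $h$ and $h_\theta$ tend uniformly to $0$ as $t\to0$. Since $h_{tt}=-a\rho<0$, the function $h_t$ increases as $t$ decreases to $0$. By the mean value theorem its limit is $g(\theta)=\lim_{t\to0}h(\theta,t)/t$. By \eqref{bound}, $g$ is finite and Lipschitz. Dini's theorem now shows that $h_t\to g$ uniformly.
\end{proof}

\section{The limit unit normal at the singularity}\label{sec:limit}

For an analytic function $g$ on $\Sp^1$, let
$$\sigma_g=\frac{n}{|n|},\qquad n(\theta)=-e(\theta)+g(\theta)e_3 .$$
This curve crosses each meridian of $\Sp^2$ exactly once, and transversally. So it is a regular analytic Jordan curve, and its image determines $g$. From $n+n''=(g+g'')e_3$ we obtain
\begin{equation}\label{det}
|n|^3\det(\sigma_g,\sigma_g',\sigma_g'')=\det(n,n',n'')=g+g''.
\end{equation}
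Hence $\sigma_g\in\cA_2$ if and only if $g+g''$ has no zeros.

We will use three classical facts. In them $\Omega\subset\R^2$ is a bounded smooth domain, and $L=a^{ij}\partial_{ij}+b^i\partial_i$ is uniformly elliptic with coefficients in $C^0(\overline\Omega)$.

\begin{enumerate}
\item[(A)] \emph{Linear regularity.} Let $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ have smooth boundary values, and let $Lu=f\in C^0(\overline\Omega)$. Then $u\in W^{2,4}(\Omega)\subset C^{1,1/2}(\overline\Omega)$. (The Dirichlet problem has a solution in $W^{2,4}$ by \cite[Theorem 9.15]{GT}, and it equals $u$ by \cite[Theorem 9.5]{GT}.) If $f$ and the coefficients are in $C^{k,1/2}(\overline\Omega)$, $k\geq 0$, then $u\in C^{k+2,1/2}(\overline\Omega)$ \cite[Theorem 6.19]{GT}.
\item[(B)] \emph{Analyticity.} Let $u\in C^\infty(\overline\Omega)$ solve an analytic equation $F(x,u,Du,D^2u)=0$ that is elliptic at $u$ on $\overline\Omega$. If $u$ vanishes on an analytic boundary arc, then $u$ extends analytically across that arc \cite{Mor}.
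\item[(C)] \emph{Hopf lemma.} Let $u\in C^2(\overline\Omega)$ be positive in $\Omega$ and solve $Lu+bu=0$, with $b$ bounded and of any sign. Then the inner normal derivative of $u$ is positive at each boundary point where $u=0$ \cite[Lemma 3.4]{GT}.
\end{enumerate}

\begin{theorem}\label{limit}
The function $h$ of Lemma \ref{C1} extends analytically across $t=0$. The limit unit normal of $\Sigma$ is $\sigma_g$, where $g=h_t(\cdot,0)$, and $g+g''>0$.
\end{theorem}

\begin{proof}
Polar coordinates with radius $1+t$ identify $\Sp^1\times[0,T]$ with a closed planar annulus $\overline\Omega$. We regard the coefficient $a$ in \eqref{pde} as a function of $(\theta,t)$, and put $L=\partial_t^2+a\,\partial_\theta^2$.

\begin{claim}\label{an}
$h$ extends analytically across $t=0$.
\end{claim}

By Lemma \ref{C1}, $a$ is continuous and positive on $\overline\Omega$. We have $Lh=-ah$, and the boundary values $0$ and $h(\cdot,T)$ are smooth. So (A) gives $h\in C^{1,1/2}(\overline\Omega)$. Whenever $h\in C^{k+1,1/2}(\overline\Omega)$, we have $a\in C^{k,1/2}(\overline\Omega)$, and (A) gives $h\in C^{k+2,1/2}(\overline\Omega)$. Thus $h\in C^\infty(\overline\Omega)$, and the claim follows from (B).

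In particular $g$ is analytic. The normal $N$ in \eqref{YN} is continuous on $\overline\Omega$, and $Y\to0$ exactly when $t\to0$. So the limit unit normal is $N(\cdot,0)=\sigma_g$.

\begin{claim}
$g+g''>0$.
\end{claim}

Applying $\partial_\theta^2+1$ to the equation $h_{tt}+a\rho=0$, we obtain
$$\rho_{tt}+a\rho_{\theta\theta}+2a_\theta\rho_\theta+(a_{\theta\theta}+a)\rho=0 .$$
The coefficients are smooth on $\overline\Omega$. Moreover, $\rho>0$ for $t>0$ and $\rho=0$ for $t=0$. By (C), $g+g''=\rho_t(\cdot,0)>0$.
\end{proof}

Conversely, all curves of $\cA_2$ have this form. This is a classical fact, which also follows from Lemma \ref{tietze}.

\begin{lemma}\label{curves}
For each $\sigma\in\cA_2$ there are orthonormal coordinates in which $\sigma=\sigma_g$, with $g$ analytic and $g+g''>0$.
\end{lemma}

\begin{proof}
Consider the analytic surface $S=\{sv:s>0,\ v\in\sigma\}$. The radial direction lies in the kernel of its second fundamental form. Since the geodesic curvature of $\sigma$ has no zeros, $II$ is positive in all other directions for one choice of normal. By Lemma \ref{tietze} with $B=\R^3$, the set $S\cup\{0\}$ bounds a convex cone.

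Choose $e_3$ in the interior of this cone. Then $S\cup\{0\}$ is the graph of a convex function $f:\R^2\to\R$, positively homogeneous of degree one. As $f$ is Lipschitz, $S$ has no vertical tangent planes, so $f$ is analytic away from $0$. Put $g(\theta)=f(-\cos\theta,-\sin\theta)$, so that $\sigma=\sigma_g$. The convexity of $f$ gives $g+g''\geq0$, and \eqref{det} makes the inequality strict.
\end{proof}

\section{Classification of the singularities in space forms}\label{sec:class}

\subsection{The prescribed curvature equation in a projective chart}

Let $c\in\{-1,0,1\}$ be the curvature of $\M^3$.

\begin{lemma}\label{chart}
There is a chart around $p_0$ that identifies $\cA_1$ with $\cA_\Phi$ and preserves limit unit normals, where
$$\Phi(X,N)=\cK(X)\left(\frac{1+c\ip XN^2}{1+c|X|^2}\right)^2 .$$
\end{lemma}

\begin{proof}
For $c=0$ there is nothing to prove. For $c=\pm1$, endow $\R\times\R^3$ with the quadratic form $c\,x_0^2+|X|^2$. We view $\M^3$ as the component through $p_0=(1,0)$ of the quadric on which this form equals $c$. For $|X|<1$ consider the analytic chart
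$$P(X)=\frac{(1,X)}{\lambda},\qquad\lambda=\sqrt{1+c|X|^2}.$$
In it the metric is $\lambda^{-2}|dX|^2-c\lambda^{-4}\ip X{dX}^2$.

Take a surface in this chart, with Euclidean normal $N$ and Euclidean fundamental forms $I$, $II$. Put $u=\ip XN$ and $\mu=\sqrt{1+cu^2}$. The unit vector $\nu=(-cu,N)/\mu$ is orthogonal to $(1,X)$ and to $(0,dX)$, so it is the normal of the surface in $\M^3$. The fundamental forms $I_c$, $II_c$ in $\M^3$ therefore satisfy
$$II_c=\frac{II}{\lambda\mu},\qquad \det I_c=\frac1{\lambda^4}\left(1-\frac{c(|X|^2-u^2)}{\lambda^2}\right)\det I=\frac{\mu^2}{\lambda^6}\det I .$$
So the two canonical orientations agree, and the extrinsic curvature is $(\lambda/\mu)^4K$. It equals $\cK$ exactly when $K=\Phi(X,N)$. Finally, $\nu-(0,N)\to0$ as $X\to0$, so the limit unit normals coincide.
\end{proof}

\subsection{Proof of the classification theorem}

By Lemma \ref{chart}, it suffices to show that the limit unit normal defines a bijection $\cA_\Phi\to\cA_2$. We are free to change orthonormal coordinates, since this only replaces $\Phi$ by another positive analytic function.

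The map is well defined: by Theorem \ref{limit} and \eqref{det}, the limit unit normal of every $\Sigma\in\cA_\Phi$ lies in $\cA_2$.

Next we prove surjectivity. Given $\sigma\in\cA_2$, write $\sigma=\sigma_g$ as in Lemma \ref{curves}. Equation \eqref{pde} is analytic and is solved for $h_{tt}$. By the Cauchy-Kovalevskaya theorem, near each point $(\theta,0)$ it has a unique analytic solution with
\begin{equation}\label{cauchy}
h(\theta,0)=0,\qquad h_t(\theta,0)=g(\theta).
\end{equation}
By uniqueness and compactness, these solutions fit together on $\Sp^1\times[-T,T]$ for some $T>0$. At $t=0$ we have $\rho=0$ and $\rho_t=g+g''>0$. So, after decreasing $T$, we have $\rho>0$ on $\Sp^1\times(0,T]$. By Lemma \ref{formula}, $Y$ embeds this cylinder in $\{z>0\}$ as a canonically oriented surface $\Sigma$ of curvature $\Phi$.

Since $Y(\theta,0)=0$, the formula $\psi(t\cos\theta,t\sin\theta)=Y(\theta,t)$ defines a continuous injective map on the disk of radius $T$. The limit unit normal of $\Sigma$ is $\sigma_g$. In particular the tangent planes have no limit at $0$, so $\Sigma\cup\{0\}$ is not a $C^1$ surface. Thus $\Sigma\in\cA_\Phi$, and the map is onto.

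It remains to prove injectivity. Let $\Sigma_1,\Sigma_2\in\cA_\Phi$ have the same limit unit normal $\sigma$, and write $\sigma=\sigma_g$ as in Lemma \ref{curves}. We check that these coordinates are adapted to both surfaces. Let $C_i$ be the convex body of $\Sigma_i$. Passing to the limit in its tangent planes, we get $\ip Xv\geq0$ for all $X\in C_i$ and $v\in\sigma$. That is,
$$\ip{X}{e(\theta)}\leq z\,g(\theta)\qquad\text{for all }X=(w,z)\in C_i\text{ and all }\theta .$$
Add the inequalities for $\theta=0$ and $\theta=\pi$. Since
$$g(0)+g(\pi)=\int_0^\pi(g+g'')\sin\theta\,d\theta>0,$$
we obtain $z\geq0$, and then $|w|\leq z\max g$. This gives \eqref{adapted}.

By Lemma \ref{C1} and Theorem \ref{limit}, $\Sigma_1$ and $\Sigma_2$ are given near $0$ by solutions $h_1,h_2$ to \eqref{pde} that are analytic across $t=0$. Both satisfy \eqref{cauchy}, because $\sigma$ determines $g$. By uniqueness in the Cauchy-Kovalevskaya theorem, $h_1=h_2$ for small $t$. Hence $\Sigma_1$ and $\Sigma_2$ agree near the singularity, and Theorem \ref{main} is proved. \hfill$\Box$

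\begin{remark}
The proof classifies $\cA_\Phi$ for every positive analytic $\Phi(X,N)$. So Theorem \ref{main} remains true when $\cK$ is a positive analytic function of both the point and the unit normal. If $\cK$ is only $C^\infty$, omitting (B) in the proof of Theorem \ref{limit} shows that the limit unit normal is a smooth, regular, strictly convex Jordan curve.
\end{remark}

\end{document}
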